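\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A uniformly NSS group with continuous roots and no Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Gleason--Yamabe theorem does not extend to complete groups that are uniformly free from small subgroups, even when all roots exist. We construct such a group which is homeomorphic to Hilbert space, has a two-sided invariant metric, and whose exponential map is a global homeomorphism. Each of its maximal abelian subgroups is a Banach space. Nevertheless, the Trotter products of two of its one-parameter subgroups tend to infinity, so it has no Lie algebra and embeds in no Banach--Lie group. The metric is obtained by randomly rounding exponents in the free $\Q$-group.
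\end{abstract}

\maketitle

\section{Introduction}

In \cite{enflo}, Enflo set out to extend the solution of Hilbert's fifth problem to infinite dimensions by using uniformity in place of compactness. The theorem one would like to extend is that of Gleason \cite{gleason} and Yamabe \cite{yamabe}: a locally compact group with no small subgroups (NSS) is a Lie group. Enflo calls a topological group \emph{uniformly free from small subgroups}, or \emph{uniformly NSS}, if it has an identity neighborhood $U$ such that, for each identity neighborhood $V$, there is $n$ for which $x,x^2,\ldots,x^n\in U$ implies $x\in V$. Locally compact NSS groups have this property, and so do Banach--Lie groups \cite{MP}. Goldbring \cite{gold} showed that a metrizable, locally uniform group is uniformly NSS exactly when its metric nonstandard hull is NSS.

Completeness and the uniform NSS property cannot by themselves produce a Lie structure. For instance, the integer-valued functions form a closed connected subgroup of $L^2[0,1]$ with no nontrivial one-parameter subgroups. What this group lacks is square roots. When there are enough square roots, part of the classical theory survives: every element near the identity lies on a one-parameter subgroup. This was proved by Enflo for uniformly dissipative groups, and by Rosendal \cite{ros} for groups with a minimal metric. Rosendal also proved that extracting square roots is uniformly continuous near the identity in any uniformly NSS group. The next step of the classical theory makes the set $L(G)$ of continuous homomorphisms $\R\to G$ into a Lie algebra, with addition given by the \emph{Trotter formula}
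\[
(X+Y)(t)=\lim_{n\to\infty}\bigl(X(t/n)Y(t/n)\bigr)^n.
\]
The question left by this work is whether that step survives too: is a complete, uniformly NSS group with square roots a Lie group, modeled perhaps on a space such as $L^{1/2}$ that is not locally convex?

In this paper, we show that the step fails, even under the strongest form of these hypotheses. We construct a uniformly NSS group $G$ with a complete two-sided invariant metric, homeomorphic to Hilbert space, in which every element has a unique $n$th root for every $n$. Every $x\in G$ lies on a unique one-parameter subgroup $t\mapsto x^t$ with $x^1=x$, and $x^t$ is uniformly continuous in $(t,x)$ on bounded sets. Thus $\exp:L(G)\to G$, $X\mapsto X(1)$, is a homeomorphism for the compact-open topology. Every maximal abelian subgroup of $G$ is a Banach space. However, there are $a,b\in G$ with
\[
d\bigl((a^{1/n}b^{1/n})^n,1\bigr)\geq \sqrt n/100\qquad(n\geq 2).
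\]
This is Theorem \ref{main}. It follows that $G$ has no Lie algebra in the sense of Hofmann and Morris \cite{HM}, and that $G$ is not a subgroup of any Banach--Lie group or, more generally, of any locally exponential Lie group. Our group has no minimal metric, and we do not settle the corresponding question under that stronger hypothesis.

The construction starts from Baumslag's free $\Q$-group $\Gamma$ on two generators \cite{baum}. Quasimorphisms provide an invariant metric on $\Gamma$ in which powers grow linearly, but this metric is discrete. To make $x^t$ continuous in $t$, we round all exponents in a word to a lattice, then to a coarser lattice, and so on, and we evaluate quasimorphisms at each stage. Rounding usually erases a small factor inserted into a word, but it can create a new small factor, a \emph{carry}, somewhere else. The main point is that the rounding can be arranged to create at most one carry, however deeply the roots in the word are nested, and that a random rounding creates none with a definite probability. Small perturbations therefore die out at a geometric rate.

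Several ingredients have precedents. Applying an odd function to the exponents of a word in a free group is an idea of Rolli \cite{rolli}, developed by Hartnick and Schweitzer \cite{HS}. Quasimorphisms on $\Gamma$ were studied by Fournier-Facio \cite{FF}, who proved that nontrivial elements have positive stable commutator length. The two lemmas of Section 4 are versions of results in \cite{BBF} and \cite{CFL}, and we include proofs. The new part of the argument is in Sections 5 and 6.

We use basic Bass--Serre theory, for which see \cite{serre}.

\section{Invariant seminorms and roots}

An \emph{invariant seminorm} on a group is a nonnegative, conjugation-invariant function $|\cdot|$ with $|1|=0$, $|x^{-1}|=|x|$ and $|xy|\leq|x|+|y|$. It defines a two-sided invariant pseudometric $d(x,y):=|x^{-1}y|$, and the Hausdorff completion is a topological group. We set
\[
N(x):=\lim_{n}|x^n|/n=\inf_n|x^n|/n.
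\]
Since $d(x^n,y^n)\leq n\,d(x,y)$, the function $N$ is $1$-Lipschitz. We will be concerned with seminorms that satisfy, for some $C\geq1$ and $\alpha\in(0,1)$,
\begin{equation}\label{growth}
|x|\leq\omega(N(x))\quad\text{for all }x,\qquad\text{where }\omega(s):=C(s+s^\alpha).
\end{equation}
The next lemma is a quantitative form of Gleason's argument for the uniqueness of square roots; compare \cite{enflo,ros}.

\begin{lemma}\label{sqrt}
If \eqref{growth} holds, then $d(x,y)\leq\omega(d(x^2,y^2))$ for all $x,y$.
\end{lemma}

\begin{proof}
Set $z:=x^{-1}y$ and $\epsilon:=d(x^2,y^2)=d(x^{-1}z^{-1}x,z)$. Then $d(x^{-1}z^{-n}x,z^n)\leq n\epsilon$, whence $|z^{2n}|\leq n\epsilon+2|x|$. Thus $N(z)\leq\epsilon/2$.
\end{proof}

A group is \emph{uniquely divisible} if each element has a unique $n$th root for each $n\geq1$. In such a group, $x^t$ is defined for $t\in\Q$, and $N(x^t)=|t|N(x)$.

\begin{prop}\label{complete}
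Let $\Delta$ be a uniquely divisible group with an invariant seminorm satisfying \eqref{growth}, and let $G$ be its Hausdorff completion. Then:
\begin{enumerate}
\item $G$ satisfies \eqref{growth} and is uniformly NSS, with any ball about $1$ as a witness;
\item $G$ is uniquely divisible, and $(t,x)\mapsto x^t$ extends to a map $\R\times G\to G$ that is uniformly continuous on bounded sets;
\item $\exp:L(G)\to G$ is a homeomorphism;
\item every maximal abelian subgroup of $G$ is a Banach space with norm $N$.
\end{enumerate}
\end{prop}

\begin{proof}
The inequality \eqref{growth} passes to $G$ by continuity. If $|x^n|\leq\rho$, then $|x|\leq\omega(\rho/n)$, which proves (1).

Let $x,y\in\Delta$ and $t,t'\in\Q$. For a dyadic rational $s=p/2^k$, Lemma \ref{sqrt} gives
\[
d(x^t,y^{t'})\leq\omega(|t-s|\,|x|)+|p|\,\omega^{\circ k}(d(x,y))+\omega(|t'-s|\,|y|),
\]
where $\omega^{\circ k}$ is the $k$th iterate. Taking $k$ large and $|t-s|\leq2^{-k}$, we see that $x^t$ is uniformly continuous on bounded subsets of $\Q\times\Delta$. It therefore extends to $\R\times G$, and the identities $x^1=x$, $x^{s+t}=x^sx^t$ and $(x^s)^t=x^{st}$ persist. This proves (2). By uniqueness of roots and continuity, each $X\in L(G)$ satisfies $X(t)=X(1)^t$, so (3) follows from (2).

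A maximal abelian subgroup $A$ is closed. By uniqueness of roots and continuity, it is closed under real powers, and $(xy)^t=x^ty^t$ for $x,y\in A$. Thus $A$ is a real vector space on which $N$ is homogeneous and subadditive. Since $N\leq|\cdot|\leq\omega\circ N$, the function $N$ is a complete norm inducing the topology of $A$.
\end{proof}

\begin{rmk}
If $|\cdot|=N$, then $G$ is abelian, by the theorem of \cite{polymath}. Already \eqref{growth} forces every solvable subgroup of $G$ to be abelian. Indeed, if $z$ commutes with $x^{-1}zx$, then $[z,x]^n=[z^n,x]$ has norm at most $2|x|$ for all $n$, so $[z,x]=1$. This is why our example is built from a free group.
\end{rmk}

\section{The free $\Q$-group}

We recall the construction of the free $\Q$-group; see \cite{baum,MR}. A subgroup $A$ is \emph{malnormal} if $A\cap xAx^{-1}=\{1\}$ whenever $x\notin A$. Call a torsion-free group \emph{good} if the centralizer of each nontrivial element is malnormal and isomorphic to $\Z$ or $\Q$. In a good group, two such centralizers are equal or intersect trivially.

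The free group $\Gamma_0$ on $a,b$ is good. Given a good group $\Gamma_n$, choose one subgroup from each conjugacy class of infinite cyclic centralizers, choose a generator of each, and let $P_n$ be the set of these generators. We take $a,b\in P_0$. For $g\in P_n$, let $Q_g=\{g^t:t\in\Q\}$ be a copy of $\Q$. Let $\Gamma_{n+1}$ be obtained by amalgamating each $Q_g$ with $\Gamma_n$ along $\gen g$.

Let $T_n$ be the Bass--Serre tree on which $\Gamma_{n+1}$ acts. Its vertices are the cosets $x\Gamma_n$, which we call \emph{old}, and the cosets $xQ_g$, which we call \emph{new}. Its edges are the cosets $x\gen g$, and $x\gen g$ joins $x\Gamma_n$ to $xQ_g$.

\begin{lemma}\label{tree}
\

\begin{enumerate}
\item No nontrivial element fixes two edges at an old vertex. Hence no nontrivial element fixes a path of length $3$ pointwise.
\item Hyperbolic elements whose axes share a ray have the same axis.
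\item $\Gamma_{n+1}$ is good. The centralizer of a hyperbolic element is the stabilizer of its axis, and is cyclic. The centralizer of a nontrivial elliptic element is conjugate to some $Q_g$ with $g\in P_n$, or to a centralizer in $\Gamma_n$ isomorphic to $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the stabilizers of the edges $x\gen g$ and $y\gen h$ at $\Gamma_n$ intersect nontrivially, then they are equal. So $g=h$, and $x^{-1}y\in\gen g$ by malnormality. This proves (1). In (2), suitable nonzero powers of the two elements agree on a ray, so are equal by (1).

The group $\Gamma_{n+1}$ is torsion-free because its vertex groups are. For (3), it suffices to put each nontrivial element in a malnormal subgroup of the stated kind. By (1), a nontrivial element of $Q_g$ fixes only one new vertex, so $Q_g$ is malnormal. If $A\cong\Q$ is a centralizer in $\Gamma_n$, then its nontrivial elements fix no edge, and hence only the vertex $\Gamma_n$. So $A$ remains malnormal. Finally, the stabilizer of the axis of a hyperbolic element is torsion-free and acts faithfully on that axis, so it is a cyclic group of translations. Each of its nontrivial elements determines the axis, so it is malnormal.
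\end{proof}

Set $\Gamma:=\bigcup_n\Gamma_n$ and $P:=\bigcup_nP_n$. By the lemma, the centralizers of nontrivial elements of $\Gamma$ are the conjugates of the $Q_g$, $g\in P$, and they are malnormal. Thus $\Gamma$ is a countable, uniquely divisible group. It is generated by $a,b$ under products and rational powers. Note also that the elements of $P_{n+1}$ are hyperbolic on $T_n$.

We order each edge $x\gen g$ like $\Z$, by declaring $p<pg$. Left multiplication preserves these orders. A \emph{final segment} of an edge $E$ is a set $\{p\in E:p\geq p_0\}$.

\begin{df}
Let $x,y\in\Gamma_{n+1}$, and let $E_1,\ldots,E_l$ be the edges of the geodesic in $T_n$ from $x\Gamma_n$ to $y\Gamma_n$. A \emph{route} from $x$ to $y$ is a sequence $x=p_0,p_1,\ldots,p_l,p_{l+1}=y$ with $p_i\in E_i$ for $1\leq i\leq l$. Its \emph{steps} are the elements $p_i^{-1}p_{i+1}$, one for each vertex of the geodesic. A step at an old vertex lies in $\Gamma_n$, and a step at a new vertex has the form $g^t$ with $g\in P_n$ and $t\in\Q\setminus\Z$. We call these \emph{old} and \emph{new} steps.
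\end{df}

We will use the following \emph{tripod decomposition} several times. Given $x,y,z\in\Gamma_{n+1}$, choose one point in each edge of the subtree spanned by their old vertices, and let $v$ be the median of these vertices. Let $x_0$ be the point chosen in the edge leaving $v$ towards $x\Gamma_n$, or $x_0:=x$ if $v=x\Gamma_n$. Define $y_0$ and $z_0$ likewise. Then the route from $x$ to $y$ consists of a leg from $x$ to $x_0$, the step from $x_0$ to $y_0$, and a leg from $y_0$ to $y$. In going from $x$ to $y$ to $z$ to $x$, each leg is traversed once in each direction, and the only other steps are three steps at $v$.

\section{Quasimorphisms}

By a \emph{quasimorphism} we mean a real-valued function $f$ on a group such that $f(x^{-1})=-f(x)$ and $D(f):=\sup_{x,y}|f(xy)-f(x)-f(y)|<\infty$. Its homogenization $\bar f(x):=\lim_n f(x^n)/n$ is conjugation-invariant and satisfies $\bar f(x^n)=n\bar f(x)$ and $|\bar f-f|\leq D(f)$. In particular, $D(\bar f)\leq4D(f)$. We call $f$ \emph{homogeneous} if $f=\bar f$.

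\begin{lemma}\label{extend}
Every quasimorphism $f$ on $\Gamma_n$ extends to a quasimorphism $f'$ on $\Gamma$ with $D(f')=D(f)$.
\end{lemma}

\begin{proof}
It suffices to extend $f$ to $\Gamma_{n+1}$. Give an old step $s$ the weight $f(s)$, give a new step $g^t$ the weight $t\bar f(g)$, and give a route the sum of the weights of its steps. Moving one point within its edge changes this sum by at most $2D(f)$. So the weight of a route from $x$ to $y$ is a bounded function on $E_1\times\cdots\times E_l\cong\Z^l$.

Average this function over a cube of side $K$ with a fixed lowest corner, and let $K\to\infty$ along a fixed nonprincipal ultrafilter. The limit is independent of the corner, so depends only on $x^{-1}y$; call it $f'(x^{-1}y)$. Then $f'$ extends $f$, and $f'(x^{-1})=-f'(x)$. In a tripod decomposition, the weights of the legs cancel. The three remaining weights have sum $0$ if the median is new, and sum of absolute value at most $D(f)$ if it is old. Averaging gives $D(f')\leq D(f)$.
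\end{proof}

Let $\Phi$ be the set of homogeneous quasimorphisms $\phi$ on $\Gamma$ with $D(\phi)\leq1$ and $|\phi(a)|,|\phi(b)|\leq1$. Set $\nu(x):=\sup_{\phi\in\Phi}|\phi(x)|$. Then $\nu$ is conjugation-invariant, and
\begin{equation}\label{nu}
\nu(x^t)=|t|\nu(x),\qquad\nu(xy)\leq\nu(x)+\nu(y)+1.
\end{equation}
In particular, $\nu$ is finite. By Lemma \ref{extend}, for any quasimorphism $f$ on $\Gamma_n$,
\begin{equation}\label{twelve}
D(f)\leq3\ \text{ and }\ |\bar f(a)|,|\bar f(b)|\leq1\quad\Longrightarrow\quad|\bar f|\leq12\nu\ \text{ on }\Gamma_n.
\end{equation}

\begin{lemma}\label{gap}
For every $g\in P$, we have $\nu(g)\geq1/48$.
\end{lemma}

\begin{proof}
Suppose that $g\in P_n$. Let $\Gamma_n$ act on $T_{n-1}$ if $n\geq1$, and on its Cayley tree if $n=0$. Then $g$ is hyperbolic, with translation length $\ell\geq1$, say. Fix a vertex $o$ on its axis, and let $\sigma$ be the oriented segment $[o,g^4o]$. For an oriented segment $\gamma$, let $\#\gamma$ be the largest number of edge-disjoint $\Gamma_n$-translates of $\sigma$ that lie in $\gamma$ and have the same orientation as $\gamma$. Set
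\[
f(x):=\#[o,xo]-\#[xo,o].
\]
Cutting a segment in two lowers the total count by $0$ or $1$. Cutting the three sides of a tripod at its median therefore shows that $D(f)\leq3$. Since $a$ and $b$ have translation length at most $1$, we have $|\bar f(a)|,|\bar f(b)|\leq1$.

Suppose that some $y\sigma$ lies in the axis of $g$ with the opposite orientation. Then $g\cdot ygy^{-1}$ fixes a path of length $3\ell$, so $ygy^{-1}=g^{-1}$. This contradicts the malnormality of $\gen g$ in $\Gamma_n$. Hence $\bar f(g)=1/4$, and \eqref{twelve} applies.
\end{proof}

\section{Rounding}

\begin{df}
A \emph{rounding scheme} is a family $(r_g)_{g\in P}$ of odd functions $r_g:\Q\to\Q$ satisfying $r_g(t+1)=r_g(t)+1$.
\end{df}

To each scheme we attach a map $R:\Gamma\to\Gamma$ and elements $\hat g\in\Gamma$ for $g\in P$. Informally, $R$ replaces each factor $g^t$ of a word by $\hat g^{\,r_g(t)}$. This description is ambiguous, since integer powers of $g$ can be moved into the neighboring factors. We resolve the ambiguity by taking the points of a route to be large.

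Write $R(x,y):=R(x^{-1}y)$. We define $R$ on $\Gamma_n$, and $\hat g$ for $g\in P_n$, by recursion on $n$, so that $R(1)=1$, $R(x^{-1})=R(x)^{-1}$, and the following holds.
\begin{enumerate}
\item[$(S_n)$] Let $E=x\gen g$ be an edge of $T_n$ at the vertex $\Gamma_n$. Let $Z$ be a one-point subset of $\Gamma_n$, or a final segment of another edge at that vertex. Then, for all sufficiently large $p\in E$, we have $R(z,pg)=R(z,p)\hat g$ for all $z\in Z$.
\end{enumerate}
Here and throughout the section, \emph{the meaning of ``sufficiently large'' does not depend on the scheme}.

On $\Gamma_0$, let $R$ be the identity, and set $\hat g:=g$ for $g\in P_0$. Then $(S_0)$ holds for all $p$.

Suppose that $(S_n)$ holds. The \emph{value} of an old step $s$ is $R(s)$, the value of a new step $g^t$ is $\hat g^{\,r_g(t)}$, and the value of a route, or of part of a route, is the ordered product of the values of its steps. Consider routes from $x$ to $y$ whose intermediate points are all sufficiently large. Replacing an intermediate point $p\in p\gen g$ by $pg$ multiplies the value of the step ending at $p$ by $\hat g$ on the right, and the value of the step starting at $p$ by $\hat g^{-1}$ on the left. For old steps this is $(S_n)$, and for new steps it is the identity $r_g(t+1)=r_g(t)+1$. We call this the \emph{sliding rule}. It shows that all these routes have the same value, which we define to be $R(x^{-1}y)$. This is well defined because left multiplication preserves steps and orders. It extends $R$ to $\Gamma_{n+1}$, and reversing routes gives $R(x^{-1})=R(x)^{-1}$.

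Next, let $g\in P_{n+1}$, and orient its axis in $T_n$ in the direction of translation. Fix an edge $E_0$ of the axis that precedes the projection of the vertex $\Gamma_n$ to the axis. For $p\in E_0$, let $B$ be the value of a partial route along the axis from $p$ to $gp\in gE_0$, and let $B'$ be the value of a partial route from $p$ to $1$ along the geodesic from $E_0$ to $\Gamma_n$. By the sliding rule,
\[
\hat g:=(B')^{-1}BB'
\]
is independent of $p$ and the intermediate points, once they are sufficiently large.

\begin{lemma}
With these definitions, $(S_{n+1})$ holds.
\end{lemma}

\begin{proof}
After translating, we may assume that $E=\gen g$. We claim that the vertices $z\Gamma_n$, $z\in Z$, have bounded projection to the axis of $g$. Otherwise $Z=\{yh^k:k\geq0\}$ with $h\in P_{n+1}$, and the axes of $g$ and $yhy^{-1}$ share a ray. By Lemma \ref{tree}(2) and (3), we get $y\gen hy^{-1}=\gen g$. This contradicts Lemma \ref{tree}(1) for the distinct edges $y\gen h$ and $\gen g$ of $T_{n+1}$.

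Choose $j$ so that $g^jE_0$ comes after all these projections. For $z\in Z$ and $m\geq j$, the geodesic from $z\Gamma_n$ to $g^m\Gamma_n$ runs to $g^jE_0$, follows the axis to $g^mE_0$, and ends with the $g^m$-translate of the geodesic from $E_0$ to $\Gamma_n$. Using translates of the partial routes above, with sufficiently large points, we get
\[
R(z,g^m)=AB^{m-j}B',\qquad R(z,g^{m+1})=AB^{m+1-j}B'
\]
with the same $A$. Hence $R(z,g^{m+1})=R(z,g^m)\hat g$.
\end{proof}

This completes the recursion. Observe that each $R(x)$ and each $\hat g$ is determined by finitely many numbers $r_h(t)$, where the pairs $(h,t)$ do not depend on the scheme.

\begin{df}
An element $c\in\Gamma$ that depends on the scheme is a \emph{carry} if there are $h\in P$ and $s,s'\in\Q$, independent of the scheme, such that $c$ is always conjugate to
\[
\hat h^{\,r_h(s)+r_h(s')-r_h(s+s')}.
\]
\end{df}

The identity is a carry, as are inverses and conjugates of carries.

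\begin{lemma}\label{tripod}
For $x,y,z\in\Gamma_n$, the element $R(x,y)R(y,z)R(z,x)$ is a carry. It is trivial if $n=0$, and otherwise $h$ may be taken in $P_0\cup\cdots\cup P_{n-1}$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. For $x,y,z\in\Gamma_{n+1}$, take a tripod decomposition with sufficiently large points. The element in question is conjugate to the product of the values of the three steps at the median. If the median is new, this is a carry by definition. If it is old, this is a carry by induction.
\end{proof}

The next lemma is the key to the construction. It shows that inserting a fractional power into a word produces at most one carry.

\begin{lemma}\label{insert}
Let $u,v\in\Gamma$, $g\in P$ and $\tau\in\Q\setminus\{0\}$. There are $t\in\Q$ independent of the scheme, $A,B\in\Gamma$ depending on the scheme, and carries $c,c'$, such that
\[
R(uv)=A\,\hat g^{\,r_g(t)}B\,c,\qquad R(ug^\tau v)=A\,\hat g^{\,r_g(t+\tau)}B\,c'.
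\]
Moreover:
\begin{enumerate}
\item if $t\notin\Z$, then $c=1$; if $t+\tau\notin\Z$, then $c'=1$;
\item if $uv=1$, then $t\in\Z$ and $c=1$; if $ug^\tau v=1$, then $t+\tau\in\Z$ and $c'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g\in P_m$. We prove the lemma for $u,v\in\Gamma_{n+1}$ by induction on $n\geq m$. Set $x:=u^{-1}$, $y:=v$ and $y':=g^\tau v$, so that we must compare $R(x,y)$ with $R(x,y')$. Let $o$ be the vertex $Q_g$ of $T_n$ if $n=m$, and the vertex $\Gamma_n$ if $n>m$. In both cases, $g^\tau$ fixes $o$.

Let $E_x$ be the edge leaving $o$ towards $x\Gamma_n$. For sufficiently large $p\in E_x$, let $\xi(p)$ be the value of a partial route from $x$ to $p$ with sufficiently large intermediate points. If $x\Gamma_n=o$, then $E_x$ is undefined, and we take $p:=x$ and $\xi(p):=1$. Define $E_y$, $q$, and the value $\eta(q)$ of a partial route from $q$ to $y$ in the same way. Translating by $g^\tau$, we see that $E_{y'}=g^\tau E_y$, and that $\eta(q)$ is also the value of a partial route from $g^\tau q$ to $y'$.

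Say that $(x,y)$ \emph{backtracks} if $E_x$ and $E_y$ are defined and equal. If $(x,y)$ does not backtrack, then the geodesic from $x\Gamma_n$ to $y\Gamma_n$ passes through $o$, so
\begin{equation}\label{through}
R(x,y)=\xi(p)\cdot(\text{value of the step from $p$ to $q$})\cdot\eta(q).
\end{equation}
If $(x,y)$ backtracks, then the route from $x$ to $y$ and the partial routes from $x$ to $p$ and from $p$ to $y$ form a tripod. Its legs cancel as in Lemma \ref{tripod}, and the three steps at its median give a carry. So
\begin{equation}\label{back}
R(x,y)=\xi(p)\eta(p)\,c_0
\end{equation}
for a carry $c_0$, and $c_0=1$ if $x=y$. The same statements hold for $(x,y')$.

First suppose that $n=m$. Then $o$ is new, so $E_x$ and $E_y$ are defined and $p,q\in Q_g$. Define $t$ by $p^{-1}q=g^t$, and set $A:=\xi(p)$ and $B:=\eta(q)$. The pair $(x,y)$ backtracks exactly when $t\in\Z$, and in that case $\eta(p)=\hat g^{\,t}\eta(q)=\hat g^{\,r_g(t)}B$ by the sliding rule. So \eqref{through} and \eqref{back} give all the assertions about $R(uv)$. Since $p^{-1}g^\tau q=g^{t+\tau}$, they give those about $R(ug^\tau v)$ too.

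Now suppose that $n>m$. Then $g^\tau$ fixes no edge of $T_n$, so at most one of $(x,y)$ and $(x,y')$ backtracks. We choose $p=q$ if the first does, and $p=g^\tau q$ if the second does. Apply the inductive hypothesis to $p^{-1},q\in\Gamma_n$, obtaining $t$, $A_1$, $B_1$ and two carries. Set $A:=\xi(p)A_1$ and $B:=B_1\eta(q)$.

If $(x,y)$ does not backtrack, then \eqref{through} gives the formula for $R(uv)$, with $c$ conjugate to the carry for $R(p^{-1}q)$. Thus (1) is inherited. So is (2), since in this case $x=y$ implies $p=x=y=q$. If $(x,y)$ backtracks, then $p^{-1}q=1$, so (2) of the inductive hypothesis gives $t\in\Z$ and $A_1\hat g^{\,r_g(t)}B_1=1$. Now \eqref{back} gives the formula, along with (1) and (2), with $c:=c_0$. The argument for $(x,y')$ is the same.
\end{proof}

\section{Random rounding}

For $\theta\in(\frac14,\frac12)$ and $s\in\Q$, let $\chi_\theta(s)$ be the integer nearest to $s$ if $\dist(s,\Z)<\theta$, and let $\chi_\theta(s):=\lfloor s\rfloor+\frac12$ otherwise. Then $\chi_\theta$ is odd, commutes with integer translations, and moves points by at most $\frac12$.

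Fix $\delta\in(0,1]$, and set $L_g:=\lceil24\nu(g)/\delta\rceil$ for $g\in P$. By Lemma \ref{gap}, $1\leq L_g\leq48\nu(g)/\delta$. Choose $\theta\in(\frac14,\frac12)$ and $k\in\{1,\ldots,64\}$ uniformly and independently. The \emph{random scheme of mesh $\delta$} is
\[
r_g(t):=\frac{\chi_\theta(kL_gt)}{kL_g}.
\]
It satisfies
\begin{equation}\label{move}
|r_g(t)-t|\leq\frac{\delta}{48\nu(g)}\leq\delta.
\end{equation}
Each $R(x)$ and each $\hat g$ is now a random variable with finitely many values.

\begin{lemma}\label{random}
For the random scheme of mesh $\delta$, for $g\in P$, and for $t,\tau\in\Q$:
\begin{enumerate}
\item we always have $\nu(\hat g)\leq12\nu(g)$ and $\nu(\hat g^{\,r_g(t)-t})\leq\delta/4$;
\item every carry $c$ satisfies $\nu(c)\leq\delta$, and is trivial with probability at least $1/64$;
\item the probability that $r_g(t+\tau)\neq r_g(t)$ is at most $2^{15}\nu(g^\tau)/\delta$.
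\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{move}, the bound $\nu(\hat g)\leq12\nu(g)$ implies the second bound in (1), and also that $\nu(c)\leq3\delta/4$ for carries with $h=g$. We prove the first bound for $g\in P_n$ by induction on $n$. Let $\phi\in\Phi$, and set $f:=\phi\circ R$ on $\Gamma_n$. By Lemma \ref{tripod} and the inductive hypothesis, $R(xy)=cR(x)R(y)$ with $|\phi(c)|\leq1$. Hence $D(f)\leq3$. We have $\bar f(a)=\phi(a)$ and $\bar f(b)=\phi(b)$, and $(S_n)$ with $Z=\{1\}$ gives $\bar f(g)=\phi(\hat g)$. So $|\phi(\hat g)|\leq12\nu(g)$ by \eqref{twelve}.

Consider a carry with data $h,s,s'$. By Dirichlet's pigeonhole argument, there is $k\in\{1,\ldots,64\}$ such that $kL_hs$ and $kL_hs'$ are within $\frac18$ of integers. Their sum is then within $\frac14<\theta$ of the sum of those integers. For this $k$, we have $r_h(s)+r_h(s')=r_h(s+s')$. This proves (2).

If $\chi_\theta(s)\neq\chi_\theta(s')$, then the closed interval between $s$ and $s'$ meets $\pm\theta+\Z$. This has probability at most $8|s-s'|$. So the probability in (3) is at most $512L_g|\tau|\leq2^{15}\nu(g^\tau)/\delta$.
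\end{proof}

For each conjugacy class of centralizers of nontrivial elements of $\Gamma$, fix one $g\in P$ with $Q_g$ in that class. Each $x\neq1$ is conjugate to $g^\tau$ for one of these $g$ and, by malnormality, for exactly one $\tau$. We set $\tilde x:=\hat g^{\,\tau}$ and $\tilde1:=1$. The map $x\mapsto\tilde x$ is constant on conjugacy classes and commutes with rational powers.

Set $M:=2^{22}$, $\lambda:=255/256$ and $\delta_j:=M^{-j}$. Let $\Ex_j$ denote expectation over the random scheme of mesh $\delta_j$. Define nonnegative functions on $\Gamma$ by $\psi_0:=F_0:=\nu$ and
\[
\psi_{j+1}(x):=\lambda^{j+1}\nu(x)+\Ex_j\,\psi_j(R(x)),\qquad
F_{j+1}(x):=\lambda^{j+1}\nu(x)+\Ex_j\,F_j(\tilde x).
\]
Each $F_j$ is conjugation-invariant and satisfies $F_j(x^t)=|t|F_j(x)$. We measure an element by the effect on $\psi_j$ of inserting it into a word:
\[
\|x\|_j:=\sup_{u,v\in\Gamma}|\psi_j(uxv)-\psi_j(uv)|.
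\]
This is an invariant seminorm, which is finite by the next lemma and divisibility. Since $\psi_j(1)=0$, we have $\|x\|_j\geq\psi_j(x)$.

\begin{lemma}\label{small}
Let $K_j:=\sup\{\|x\|_j:\nu(x)\leq\delta_j\}$. Then $K_j\leq512\lambda^j$.
\end{lemma}

\begin{proof}
By \eqref{nu}, we have $|\nu(uxv)-\nu(uv)|\leq\nu(x)+1$. In particular, $K_0\leq2$. For $x=g^\tau\neq1$ and $u,v\in\Gamma$, Lemma \ref{insert} gives
\begin{equation}\label{step}
\begin{split}
|\psi_{j+1}(uxv)-\psi_{j+1}(uv)|\leq{}&\lambda^{j+1}(\nu(x)+1)\\
&+\Ex_j\bigl(\|w\|_j+\|c\|_j+\|c'\|_j\bigr),
\end{split}
\end{equation}
where $w:=\hat g^{\,r_g(t+\tau)-r_g(t)}$.

Suppose that $\nu(x)\leq\delta_{j+1}$. By Lemma \ref{gap}, $0<|\tau|<1$, so $t$ and $t+\tau$ are not both integers. Hence one of $c,c'$ is always trivial. By Lemma \ref{random}(2), the other contributes at most $\frac{63}{64}K_j$ to the expectation. By Lemma \ref{random}(1), $\nu(w)\leq12\delta_{j+1}+\delta_j/2\leq\delta_j$, and by Lemma \ref{random}(3), $w\neq1$ with probability at most $2^{15}/M=1/128$. As every element is conjugate to some $g^\tau$, we conclude that
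\[
K_{j+1}\leq2\lambda^{j+1}+\tfrac{127}{128}K_j.
\]
By induction, this is at most $510\lambda^j=512\lambda^{j+1}$.
\end{proof}

\begin{lemma}\label{compare}
For all $x\in\Gamma$ and $0\leq i\leq j$, we have
\[
F_j(x)\leq\|x\|_j\leq2^{19}\bigl(M^iF_j(x)+\lambda^i\bigr).
\]
\end{lemma}

\begin{proof}
Work with the scheme of mesh $\delta_j$, and call $z$ \emph{small} if $\nu(z)\leq\delta_j$. Suppose that $x\neq1$, and let $g^\tau$ be the conjugate of $x$ used to define $\tilde x$. The element $w$ in \eqref{step} is the product of $\tilde x$ and a small element, and carries are small. Hence
\begin{equation}\label{general}
\|x\|_{j+1}\leq\lambda^{j+1}\nu(x)+\Ex_j\|\tilde x\|_j+\lambda^{j+1}+3K_j.
\end{equation}
Writing $x=ug^\tau u^{-1}$ and applying Lemma \ref{insert} with $v=u^{-1}$, we also see that $R(x)$ is the product of a conjugate of $\tilde x$ and two small elements. Since $F_j$ is conjugation-invariant, it follows that
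\[
\sup|\psi_{j+1}-F_{j+1}|\leq\sup|\psi_j-F_j|+2K_j.
\]
So $\psi_j-F_j$ is bounded, and $F_j(x)=\lim_n\psi_j(x^n)/n\leq\|x\|_j$.

For the second inequality, write $x$ as a product of $\lfloor M^i\nu(x)\rfloor+1$ equal roots. Since $F_i\geq\lambda^i\nu$, Lemma \ref{small} gives
\[
\|x\|_i\leq512M^iF_i(x)+512\lambda^i.
\]
By \eqref{general} and induction on $j\geq i$, we get
\[
\|x\|_j\leq512M^iF_j(x)+512\lambda^i+1537\sum_{i\leq l<j}\lambda^l.
\]
It remains to note that $512+1537\cdot256<2^{19}$.
\end{proof}

\begin{prop}\label{norm}
There is an invariant seminorm on $\Gamma$ that satisfies \eqref{growth} and
\begin{equation}\label{trotter}
\bigl|(a^{1/m}b^{1/m})^n\bigr|\geq\frac{n}{100\sqrt m}\qquad(m\geq2,\ n\geq1).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{compare}, $\sup_j\|x\|_j$ is finite if and only if $\sup_jF_j(x)$ is. The elements with this property therefore form a subgroup that is closed under rational powers. Since $R$ is the identity on $\Gamma_0$, we have $\psi_j\leq256\nu$ on $\Gamma_0$, and hence $F_j\leq256\nu$ there. So this subgroup is all of $\Gamma$. Define $|x|$ to be the limit of $\|x\|_j$ along a nonprincipal ultrafilter. This is an invariant seminorm.

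Since $F_j(x)=F_j(x^n)/n\leq\|x^n\|_j/n$ for all $n$, the limit of $F_j(x)$ is at most $N(x)$. Hence
\[
|x|\leq2^{19}\bigl(M^iN(x)+\lambda^i\bigr)\qquad\text{for all }i\geq0.
\]
If $N(x)=0$, this gives $|x|=0$, and if $N(x)\geq1$, it gives $|x|\leq2^{20}N(x)$. Otherwise, take the largest $i$ with $(\lambda/M)^i\geq N(x)$, and define $\alpha\in(0,1)$ by $(\lambda/M)^\alpha=\lambda$. Then $|x|\leq2^{20}\lambda^i\leq2^{21}N(x)^\alpha$. This proves \eqref{growth}.

Let $s,s'\in(0,1)$ be rational. There is a route in $T_0$ from $1$ to $(a^sb^{s'})^n$ whose old steps are trivial and whose new steps are alternately $a^s$ and $b^{s'}$. In $T_0$, the sliding rule holds for all routes. So, for any scheme,
\[
R\bigl((a^sb^{s'})^n\bigr)=\bigl(a^{r_a(s)}b^{r_b(s')}\bigr)^n.
\]
Also, $a^sb^{s'}$ is hyperbolic on $T_0$, so it is conjugate to a nonzero integer power of an element of $P_1$. By Lemma \ref{gap}, $\nu((a^sb^{s'})^n)\geq n/48$.

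Given $m\geq2$, let $i$ be least with $M^i>2m$, so that $\sum_{l\geq i}\delta_l<1/m$. Start from $s=s'=1/m$, and round successively with meshes $\delta_{j-1},\ldots,\delta_i$. By \eqref{move}, the exponents remain in $(0,1)$. Since $\psi_i\geq\lambda^i\nu$, we get
\[
\bigl\|(a^{1/m}b^{1/m})^n\bigr\|_j\geq\psi_j\bigl((a^{1/m}b^{1/m})^n\bigr)\geq\lambda^in/48\qquad(j\geq i).
\]
Finally, $\lambda^i\geq\lambda M^{-(i-1)/2}\geq\lambda/\sqrt{2m}$, which gives \eqref{trotter}.
\end{proof}

\section{The example}

Let $H$ be the Hausdorff completion of $\Gamma$ for the seminorm of Proposition \ref{norm}. By Proposition \ref{complete}, $H$ is already a Polish, uniformly NSS group with continuous roots in which the Trotter formula fails. To obtain a manifold, we use a variant of the Hartman--Mycielski construction \cite{HaMy}. Let $G:=L^1([0,1],H)$ be the group of measurable maps $f:[0,1]\to H$, modulo null sets, for which
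\[
|f|:=\int_0^1|f(s)|\,ds<\infty.
\]
It is separable and complete, and it contains $H$ isometrically as the constant maps.

\begin{fact}[Dobrowolski--Toru\'nczyk \cite{DT}; Henderson \cite{hend}]\label{hilbert}
A Polish group that is an absolute retract, and is not a finite-dimensional Lie group, is homeomorphic to $\ell^2$.
\end{fact}

\begin{lemma}\label{AR}
$G$ is an absolute retract.
\end{lemma}

\begin{proof}
We adapt Dugundji's extension argument \cite{dug}. Let $Z$ be a nonempty closed subset of a metric space $X$, and let $\phi:Z\to G$ be continuous. Choose a locally finite partition of unity $(\rho_i)$ on $X\setminus Z$ and points $z_i\in Z$ such that $d(x,z_i)\leq3\dist(x,Z)$ whenever $\rho_i(x)>0$. Call such $i$ \emph{active} at $x$. Set $f_i:=\phi(z_i)$, and order the indices linearly.

For $x\in X\setminus Z$, divide $[0,1)$ into consecutive intervals $J_i(x)$ of lengths $\rho_i(x)$. For real $k\geq1$, let $f_{x,k}\in G$ agree with $f_i$ at those $s$ for which the fractional part $\{ks\}$ lies in $J_i(x)$. Then $f_{x,k}$ is continuous in $(x,k)$.

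For $w\in L^1[0,1]$, the integral of $w$ over $\{s:\{ks\}\in J\}$ tends to $|J|\int w$ as $k\to\infty$, uniformly over intervals $J\subseteq[0,1)$. This is clear for step functions, and follows in general by density. Hence, for all $k$ beyond a threshold that is locally uniform in $x$,
\[
d(f_{x,k},f_j)\leq\max_{i\text{ active at }x}d(f_i,f_j)+\dist(x,Z)\qquad\text{for all $j$ active at $x$}.
\]
Another partition of unity gives a continuous function $k(x)$ for which this holds at every $x$. Extend $\phi$ by $\phi(x):=f_{x,k(x)}$. As $x$ tends to $z\in Z$, the points $z_i$ with $i$ active at $x$ tend uniformly to $z$. So the extension is continuous.
\end{proof}

\begin{thm}\label{main}
There is a group $G$ with a complete two-sided invariant metric such that:
\begin{enumerate}
\item $G$ is homeomorphic to $\ell^2$;
\item $G$ is uniformly NSS, with any ball about $1$ as a witness;
\item $G$ is uniquely divisible, and $(t,x)\mapsto x^t$ extends to a map $\R\times G\to G$ that is uniformly continuous on bounded sets;
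\item $\exp:L(G)\to G$ is a homeomorphism;
\item every maximal abelian subgroup of $G$ is a Banach space;
\item there are $a,b\in G$ with $d\bigl((a^{1/m}b^{1/m})^n,1\bigr)\geq n/(100\sqrt m)$ for all $m\geq2$ and $n\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $G=L^1([0,1],H)$ is the Hausdorff completion of the group $\Delta$ of $\Gamma$-valued step functions, which is uniquely divisible. For $f\in\Delta$, we have $N(f)=\int N(f(s))\,ds$. Since $\omega$ is concave, Jensen's inequality shows that $\Delta$ satisfies \eqref{growth}. So (2)--(5) follow from Proposition \ref{complete}, and (6) is \eqref{trotter}. By (6), the Trotter formula fails in $G$, so $G$ is not a finite-dimensional Lie group. Now (1) follows from Lemma \ref{AR} and Fact \ref{hilbert}.
\end{proof}

\begin{cor}
$G$ is not isomorphic to a subgroup of any topological group in which the Trotter products of all pairs of continuous one-parameter subgroups converge. In particular, $G$ does not embed in a Banach--Lie group, or in any locally exponential Lie group.
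\end{cor}

\begin{proof}
If the sequence $(a^{1/n}b^{1/n})^n$ converged in a topological group containing $G$, then it would be left Cauchy in $G$, and so bounded. This contradicts (6). In a locally exponential Lie group, continuous one-parameter subgroups are smooth and satisfy the Trotter formula; see \cite[Section IV.1]{neeb}.
\end{proof}

\begin{rmk}
The example shows where the nonstandard proof of the Gleason--Yamabe theorem \cite{vdDG} needs local compactness. Let $\mu$ be the monad of the identity and let $\sigma$ be an infinite positive integer. That proof uses Haar measure to show that
\[
G(\sigma):=\{x\in G^*:x^i\in\mu\text{ whenever }i/\sigma\text{ is infinitesimal}\}
\]
is a group. In our example, $a^{1/\sigma}$ and $b^{1/\sigma}$ belong to $G(\sigma)$. Their product does not, as we see by taking $m=\sigma$ and $n=\lceil\sqrt\sigma\rceil$ in (6).
\end{rmk}

By \cite{ros}, a compatible left-invariant metric $d'$ is \emph{minimal} if and only if there is an identity neighborhood $U$ such that $x,\ldots,x^n\in U$ implies $d'(x,1)\leq1/n$. One-parameter subgroups are Lipschitz for such a metric. If $G$ had one, then for small $\epsilon>0$ the elements $(a^{1/m}b^{1/m})^{\lfloor\epsilon m\rfloor}$ would all lie in the unit ball of $d$, contrary to (6). Our metric does satisfy the same condition with $O(n^{-\alpha})$ in place of $1/n$. This leaves the following question.

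\begin{question}
If a complete group satisfies (3) of Theorem \ref{main} and has a minimal metric, must it be a Banach--Lie group?
\end{question}

\begin{thebibliography}{99}

\bibitem{baum} G. Baumslag, \emph{Some aspects of groups with unique roots}, Acta Math. 104 (1960), 217--303.

\bibitem{BBF} M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini and M. B. Pozzetti, \emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. 6 (2014), 1--25.

\bibitem{CFL} M. Clay, M. Forester and J. Louwsma, \emph{Stable commutator length in Baumslag--Solitar groups and quasimorphisms for tree actions}, Trans. Amer. Math. Soc. 368 (2016), 4751--4785.

\bibitem{DT} T. Dobrowolski and H. Toru\'nczyk, \emph{Separable complete ANR's admitting a group structure are Hilbert manifolds}, Topology Appl. 12 (1981), 229--235.

\bibitem{vdDG} L. van den Dries and I. Goldbring, \emph{Hilbert's 5th problem}, Enseign. Math. 61 (2015), 3--43.

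\bibitem{dug} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. 1 (1951), 353--367.

\bibitem{enflo} P. Enflo, \emph{Uniform structures and square roots in topological groups I, II}, Israel J. Math. 8 (1970), 230--252, 253--272.

\bibitem{FF} F. Fournier-Facio, \emph{Stable commutator length on free $\Q$-groups}, arXiv:2507.14009.

\bibitem{gleason} A. M. Gleason, \emph{Groups without small subgroups}, Ann. of Math. 56 (1952), 193--212.

\bibitem{gold} I. Goldbring, \emph{Nonstandard hulls of locally uniform groups}, Fund. Math. 220 (2013), 93--118.

\bibitem{HaMy} S. Hartman and J. Mycielski, \emph{On the imbedding of topological groups into connected topological groups}, Colloq. Math. 5 (1958), 167--169.

\bibitem{HS} T. Hartnick and P. Schweitzer, \emph{On quasioutomorphism groups of free groups and their transitivity properties}, J. Algebra 450 (2016), 242--281.

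\bibitem{hend} D. W. Henderson, \emph{Infinite-dimensional manifolds are open subsets of Hilbert space}, Topology 9 (1970), 25--33.

\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The Lie Theory of Connected Pro-Lie Groups}, European Mathematical Society, 2007.

\bibitem{MP} S. A. Morris and V. Pestov, \emph{On Lie groups in varieties of topological groups}, Colloq. Math. 78 (1998), 39--47.

\bibitem{MR} A. G. Myasnikov and V. N. Remeslennikov, \emph{Exponential groups 2: extensions of centralizers and tensor completion of CSA-groups}, Internat. J. Algebra Comput. 6 (1996), 687--711.

\bibitem{neeb} K.-H. Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn. J. Math. 1 (2006), 291--468.

\bibitem{polymath} D. H. J. Polymath, \emph{Homogeneous length functions on groups}, Algebra Number Theory 12 (2018), 1773--1786.

\bibitem{rolli} P. Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.

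\bibitem{ros} C. Rosendal, \emph{Lipschitz structure and minimal metrics on topological groups}, Ark. Mat. 56 (2018), 185--206.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{yamabe} H. Yamabe, \emph{A generalization of a theorem of Gleason}, Ann. of Math. 58 (1953), 351--365.

\end{thebibliography}

\end{document}
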